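\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Img}{Im}
\newcommand{\Hub}{\mathcal{H}}

\begin{document}
\title{Non-resonant triplet leptogenesis in the left-right symmetric model:\\ how much extra Higgs doublets can help}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study thermal leptogenesis from decays of the $SU(2)_L$ triplet $\Delta_L$, which can stay light when $D$-parity breaks at a high scale. We ask how far extra Higgs doublets can lower its mass $M$. From the three-flavour Boltzmann equations we prove that, without resonant enhancement, the baryon asymmetry is at most of order $(M/M_\text{P})^{3/4}$ up to a logarithm. This holds for any number of doublets and any flavour structure, and it uses no neutrino data. If the triplet width exceeds the expansion rate at $T=M$, it requires $M>10^5$~GeV, compared with the known general limit of $1.6$~TeV.

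The exponent $3/4$ is optimal. Two doublets attain it when the second is slightly lighter than the triplet. An explicit left-right model with normally ordered neutrinos gives the observed asymmetry at $M=3\times10^7$~GeV, and a flavour-universal variant does so at $2\times10^7$~GeV. These masses are three orders of magnitude below the one-doublet bound, and below the lowest non-resonant value we know of for a scalar triplet, about $10^8$~GeV.
\end{abstract}

\maketitle

\section{Introduction}
The left-right (LR) symmetric model \cite{LR} is a natural intermediate stage of $SO(10)$ unification. It contains right-handed neutrinos $N_i$ and triplet scalars $\Delta_{L,R}$. If $D$-parity is broken by a singlet above the $SU(2)_R$ scale \cite{CMP}, the two triplet masses split and $\Delta_L$ may be far lighter than the other new states. Its decays can then drive leptogenesis \cite{FY,triplet,Sahu}. The quantity to be explained is \cite{Planck}
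\begin{equation}
Y_B\equiv n_B/s=8.7\times10^{-11}.
\end{equation}

Wakabayashi \cite{W} examined this possibility with order-of-magnitude decoupling conditions. He concluded that hierarchical neutrinos call for a second Higgs doublet, with a triplet mass $M=10^{10\text{--}14}$~GeV. We call this effective theory the 2HDM+$\Delta$. The question raised there, of what extra doublets can do for triplet leptogenesis, is the subject of this paper.

The following is known. With one doublet, neutrino masses limit the $CP$ asymmetry. Hambye, Raidal and Strumia found $M>2.8\times10^{10}$~GeV for hierarchical neutrinos, and showed that the triplet width need not be smaller than the expansion rate \cite{HRS}. Flavour was included in Refs.~\cite{ADH,LS}; the second of these reaches $4.4\times10^{10}$~GeV. A doublet with little or no vev escapes the neutrino mass constraint. With a light inert doublet, Datta, Roshan and Sil reached masses close to $10^8$~GeV \cite{DRS}. A similar idea was applied to fermion triplets, which we do not treat, in Ref.~\cite{VG}. In the other direction, the model-independent limit is Strumia's $M>1.6$~TeV, obtained for a $CP$ asymmetry of order one \cite{Strumia}.

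A $CP$ asymmetry needs on-shell rescattering, and the same rescattering washes out the lepton asymmetry \cite{unitarity}. Racker used this to bound numerically the mass of a decaying gauge singlet. He also showed that a massive decay product weakens the washout \cite{Racker}, following an idea from annihilation baryogenesis \cite{CRS}. We borrow both observations. For a triplet, gauge annihilations change the outcome, and we obtain two results.
\begin{enumerate}
\item For any number of doublets and any flavour structure, non-resonant decays with $\Gamma\ge\Hub(T=M)$, where $\Hub$ is the Hubble rate, give
\begin{equation}
|Y_B|\le0.103\,\sqrt{z_1}\,\Big(\frac{M}{7.12\times10^{17}\ \text{GeV}}\Big)^{3/4}.
\label{main}
\end{equation}
Here $z_1$ grows logarithmically as $M$ decreases and is $12.3$ at $10^5$~GeV. Hence $M>10^5$~GeV. Slower decays add a term linear in $M$, up to logarithms.
\item Two doublets attain the exponent $3/4$, and they give the observed asymmetry at $M=(2\text{--}3)\times10^7$~GeV.
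\end{enumerate}
Both are analytic statements about the Boltzmann equations written in Sec.~\ref{lepto}.

Section~\ref{models} defines the effective theory, two explicit models and their neutrino masses. Section~\ref{lepto} sets up the Boltzmann equations, treats the two-doublet scenario, and then proves Eq.~\eqref{main}. Section~\ref{concl} lists what remains open.

\section{Models}\label{models}
\subsection{Building the effective theory}
We take the breaking chain of Ref.~\cite{W},
\begin{equation}
G_{3221}\times D\xrightarrow{\langle\sigma\rangle}G_{3221}\xrightarrow{\langle\Delta_R\rangle=v_R}G_{321}.
\end{equation}
Below the $N_i$ masses we keep $\Delta\equiv\Delta_L$ and any number of doublets $H_a$ lighter than $M$. Only $H\equiv H_1$ has a vev, $v=174$~GeV. With gauge indices suppressed,
\begin{equation}
\mathcal L\supset\tfrac12\lambda_{\alpha\beta}\,\ell_\alpha\ell_\beta\Delta+\tfrac12 m_{ab}\,H_aH_b\Delta^\dagger+\tfrac12c^{ab}_{\alpha\beta}(\ell_\alpha H_a)(\ell_\beta H_b)+\text{h.c.}
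\end{equation}
Four-lepton operators are also allowed. $D$-parity makes the Yukawa matrices symmetric and gives $M_R\propto\lambda$. Tree-level neutrino masses involve only $c^{11}$ and $m_{11}$.

The antitriplet decays into channels $A=\ell_\alpha\ell_\beta$ and $A=\bar H_a\bar H_b$, with partial widths $\Gamma_A$ and total width $\Gamma$. These channels scatter into each other in the $s$-wave of isospin one. Omitting the triplet pole, we write the $S$-matrix at energy $E$ as $1+2i\,t(E)$. At leading order $t$ is Hermitian. We abbreviate $t_{AB}=t_{AB}(M)$.

With one bidoublet, the neutrino Yukawa matrix of the second doublet is a linear combination of the Dirac and charged-lepton matrices. If those two are proportional, as assumed in Ref.~\cite{W}, every $c^{ab}$ is proportional to the type-I neutrino mass matrix. To gain from the second doublet we need a different ansatz.

\subsection{Parameter ansatz}\label{ansatz}
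Both explicit models keep two doublets, $H$ and $H'$, with $m_{H'}=rM$. They are combinations of the doublets in two bidoublets, so their Yukawa matrices are independent.

\emph{Model I.} In the basis $(e,\mu,\tau)$, the Majorana matrix and the neutrino Yukawa matrices of $H$ and $H'$ are
\begin{equation}
M_R=\begin{pmatrix}0&0&M_N\\0&M'&0\\M_N&0&0\end{pmatrix},\quad
Y=\begin{pmatrix}0&0&y_1\\0&y_2&y_3\\y_1&y_3&y\end{pmatrix},\quad
Y'=\diag(y',0,0),
\label{texture}
\end{equation}
with $|y_{1,2,3}|\ll|y|$, $M_N=30M$ and $M'=3M$. The Dirac pair $N_e,N_\tau$ generates $c_5(\ell_\tau H)(\ell_eH')$ with $|c_5|=|yy'|/M_N$, as in the type-Ib seesaw \cite{Ib}. Since $\lambda\propto M_R$, the dominant leptonic channel is $\ell_e\ell_\tau$. Its amplitude to scatter into $\bar H\bar H'$ has modulus
\begin{equation}
t=|c_5|M\sqrt{1-r^2}/16\pi .
\end{equation}

\emph{Model II.} Here $\lambda\propto\bm 1$. An additional, much heavier triplet couples to $HH'$ and equally to the three $\ell_\alpha\ell_\alpha$. Each of these three channels scatters into $\bar H\bar H'$ with an amplitude of modulus $t/\sqrt3$.

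In both models we take $\Gamma(\ell\ell)=\Gamma(HH')=\Gamma/2$ and a maximal $CP$ phase, which is the free phase of $m_{12}$. With $k=\Gamma/\Hub(T=M)$, our parameters are
\begin{equation}
r=0.85,\quad t=4\times10^{-5},\quad
(M,k)=\begin{cases}(3\times10^7\ \text{GeV},\ 80)&\text{Model I},\\(2\times10^7\ \text{GeV},\ 120)&\text{Model II}.\end{cases}
\label{points}
\end{equation}
In Model I this means $|yy'|=0.11$, $\lambda_{e\tau}\simeq2\times10^{-4}$ and $v_R\sim4\times10^{12}$~GeV. We do not impose gauge coupling unification.

We also give $H'$ flavour-diagonal Yukawa couplings of order $10^{-2}$ to $e$, $u$, $d$ and $s$. Its decays into these fermions are then more than $10^2$ times faster than the washout reactions below. They keep $H'$ thermal, equate its chemical potential to that of $H$, and equilibrate the first-generation singlets. Washout through an off-shell $H'$ carries a factor $10^{-4}/16\pi^2$ and is negligible.

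\subsection{Neutrino mass spectrum}
In Model I the neutrino mass matrix is $m_\nu=m_\text{II}M_R/M_N-v^2YM_R^{-1}Y$, with $m_\text{II}\propto m_{11}$. Equation~\eqref{texture} gives $m_{ee}=m_{e\mu}=0$ and
\begin{equation}
\begin{aligned}
m_{e\tau}&=m_\text{II}-\frac{v^2y_1^2}{M_N},&
m_{\mu\mu}&=m_\text{II}\frac{M'}{M_N}-\frac{v^2y_2^2}{M'},\\
m_{\mu\tau}&=-v^2y_3\Big(\frac{y_1}{M_N}+\frac{y_2}{M'}\Big),&
m_{\tau\tau}&=-v^2\Big(\frac{2yy_1}{M_N}+\frac{y_3^2}{M'}\Big).
\end{aligned}
\end{equation}
This is the texture $A_1$ \cite{FGM}, which requires normal ordering and remains viable \cite{A1}. The four complex parameters $m_\text{II},y_1,y_2,y_3$ fit the four nonzero entries, with $m_\text{II}\sim10^{-2}$~eV, $y_{2,3}\sim3\times10^{-4}$ and $y_1\sim10^{-6}$. The large couplings $y$ and $y'$ give no mass on their own.

The strange-quark loop mixes $H$ and $H'$ by an angle that we estimate at $10^{-6}$. The resulting shift of $m_{e\tau}$, a few meV, is absorbed in $m_\text{II}$. We take quartic couplings odd in $H'$ to be negligible. The channels $HH$ and $\ell_\mu\ell_\mu$ carry less than $2\%$ of the triplet width, and we drop them below.

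In Model II we set $m_{11}=0$. Since $M_R\propto\bm1$, a symmetric $Y$ with $Y^2=-M_Rm_\nu/v^2$ reproduces any invertible $m_\nu$.

\section{Thermal leptogenesis}\label{lepto}
Choose the phases of the channel states so that the tree-level decay amplitudes are $\sqrt{\Gamma_A}$. Rescattering multiplies the vector of amplitudes by $1+it$ for $\bar\Delta$ and by $1+it^*$ for $\Delta$. Therefore
\begin{equation}
\Gamma(\bar\Delta\to A)-\Gamma(\Delta\to\bar A)=-4\sum_B\sqrt{\Gamma_A\Gamma_B}\,\Img t_{AB}.
\label{CP}
\end{equation}
For one doublet $|t|=M|m|/16\pi v^2$, where $m$ is the neutrino mass generated by $c^{11}$. Equation~\eqref{CP} then reproduces the asymmetry of Ref.~\cite{HRS}.

Let $z=M/T$, and let a prime denote $d/dz$. We write $\Hub=hM/z^2$ with $h=1.66\sqrt{g_*}M/M_\text{P}$, and $\hat s=s/T^3=2\pi^2g_*/45$. For $g_*=106.75$,
\begin{equation}
h=M/(7.12\times10^{17}\ \text{GeV}),\qquad\hat s=46.83 .
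\end{equation}
We measure number densities in units of $T^3$, reaction densities in units of $T^3\Hub z=hT^4$, and chemical potentials in units of $T$. The equilibrium density of $\Delta$ plus $\bar\Delta$ and the decay densities are
\begin{equation}
n=\frac{3}{\pi^2}z^2K_2(z),\quad \nu\equiv-n'=\frac{3}{\pi^2}z^2K_1(z),\quad
\gamma=kz\nu,\quad\gamma_A=\frac{\Gamma_A}{\Gamma}\gamma .
\end{equation}
Write the actual density as $n(1+\delta)$ and the annihilation density as $(a/4h)\nu K_1$. The standard Boltzmann equation (BE) for the triplet \cite{HRS} becomes
\begin{equation}
\frac{K_2}{K_1}\,\delta'=1+\delta-kz\,\delta-\frac ah K_1\,\delta\Big(1+\frac\delta2\Big).
\label{BE1}
\end{equation}
The threshold cross section gives $a=(9g_2^4+12g_2^2g_Y^2+3g_Y^4)/24\pi^3\simeq2.5\times10^{-3}$. Its velocity dependence can lower $a$ by about $20\%$, and Sommerfeld corrections raise it by about $30\%$ \cite{Strumia}. We let $a(z)$ be any function with
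\begin{equation}
a\ge a_-=2\times10^{-3},\qquad a\le a_+=3.6\times10^{-3}\ \ \text{for }z\ge2 .
\end{equation}

Let $\mathcal N_\alpha$ be the density of $L_\alpha-B/3$, and let $\mu_\alpha=\mu_{\ell_\alpha}+\mu_H$. They are related by $\mathcal N=\chi\mu$, where the susceptibility matrix $\chi$ is symmetric and positive. Suppose that $n_d$ doublets are relativistic and that the sphalerons and all Yukawa interactions are in equilibrium. Summing over species and imposing zero hypercharge gives
\begin{equation}
\mu\cdot\chi\mu=\min_{\mu_H}\Big\{\sum_\alpha\Big[\frac{(\mu_\alpha-\mu_H)^2}{3}+\frac{(\mu_\alpha-2\mu_H)^2}{6}\Big]
+\frac2{27}\Big[\sum_\alpha(\mu_\alpha-\mu_H)\Big]^2+\Big(3+\frac{2n_d}3\Big)\mu_H^2\Big\}.
\label{chi}
\end{equation}
The eigenvalues of $\chi$ are $1/2$, $1/2$ and $\mathcal E/3$, the last for $u=(1,1,1)$, where
\begin{equation}
\mathcal E\equiv u\cdot\chi u=\frac{13}6-\frac{32}{3(10+n_d)} .
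\label{E}
\end{equation}
A slow spectator adds a variable to the minimization, so it can only decrease $\chi$.

Assign the vector $q_A=e_\alpha+e_\beta$ to the channel $\ell_\alpha\ell_\beta$ and $q_A=0$ to a doublet pair. Put $q_{AB}=q_A-q_B$. Decays and inverse decays fix the triplet chemical potential at the $\gamma_A$-weighted mean of the $q_A\cdot\mu$. Eliminating it from the flavoured BEs \cite{ADH}, we obtain
\begin{gather}
\mathcal N'=-L\mu+S,\qquad L=\sum_{A<B}C_{AB}\,q_{AB}q_{AB}^{\mathsf T},\qquad S=\sum_{A<B}S_{AB}\,q_{AB},\label{BE2}\\
C_{AB}=\frac{\gamma_A\gamma_B}{\gamma}+\Lambda_{AB},\qquad S_{AB}=-2\delta\sqrt{\gamma_A\gamma_B}\,\Img t_{AB}.
\end{gather}
Here $\Lambda_{AB}$ is the density of the non-resonant reaction $A\to B$, including its crossed forms and their $CP$ conjugates.

We start with $\delta=0$ and $\mathcal N=0$ at some $z_0$ between $10^{-2}$ and $1$. Sphalerons stop at $z_s=M/(132\ \text{GeV})$ \cite{sphaleron}, and
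\begin{equation}
|Y_B|=c_s\,|u\cdot\mathcal N(z_s)|/\hat s .
\end{equation}
The conversion factor is $c_s=28/79$ for one light doublet and is smaller for more \cite{HT}.

These equations use the customary approximations: kinetic equilibrium, classical statistics and vacuum amplitudes in the rates, three resolved flavours, and fixed $\chi$ and $g_*$. The doublets are thermal and share one chemical potential. We also neglect the asymmetry stored in the heavy scalars. This is below one per cent at $z\ge9$, the region that dominates all our results.

\subsection{2HDM+$\Delta$ scenario}\label{two}
For $n_d=1$, Eq.~\eqref{chi} gives $\mathcal E=79/66$ and $\chi^{-1}=2\cdot\bm1+\frac{40}{237}uu^{\mathsf T}$. Model I has the single reaction vector $(1,0,1)$. In Model II the three $\mu_\alpha$ stay equal by symmetry. In both cases $P=|u\cdot\mathcal N|/2$ obeys
\begin{equation}
P'=t\gamma\delta-\frac{\gamma/4+\Lambda}{\hat\chi}\,P,\qquad
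\hat\chi=\frac{237}{1108}\ \ \text{(I)},\qquad\hat\chi=\frac{79}{264}\ \ \text{(II)}.
\label{BE3}
\end{equation}

First we compute $\Lambda$. The squared amplitude of the contact operator, summed over lepton flavour and isospin, is $\mathcal A\,|2p_\ell\cdot p_{\ell'}|$ with
\begin{equation}
\mathcal A=\frac{768\pi^2\rho\,t^2}{M^2(1-r^2)} .
\end{equation}
Model II has $\rho=1$. Model I has $\rho=4/3$, because singlet exchange also scatters in the isospin-zero channel. With $w=rz$, the three reaction densities in ordinary units are
\begin{equation}
\begin{aligned}
H'\to\bar\ell\bar\ell\bar H:&\quad\frac{\mathcal AT^6}{3072\pi^5}\,w^5K_1(w),\\
H'H\to\bar\ell\bar\ell:&\quad\frac{\mathcal AT^6}{256\pi^5}\int_w^\infty x^2(x^2-w^2)K_1(x)\,dx=\frac{\mathcal AT^6}{256\pi^5}\,2w^3K_3(w),\\
H'\ell\to\bar\ell\bar H:&\quad\frac{\mathcal AT^6}{256\pi^5}\int_w^\infty(x^2-w^2)^2K_1(x)\,dx=\frac{\mathcal AT^6}{256\pi^5}\,8w^2K_2(w).
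\end{aligned}
\end{equation}
Adding the $CP$ conjugates gives
\begin{equation}
\Lambda=\frac{2\rho\,t^2F(rz)}{\pi^3(1-r^2)\,h\,z^2},\qquad F(w)=\tfrac14w^5K_1+6w^3K_3+24w^2K_2 .
\label{Lambda}
\end{equation}
For $r=0$ we have $F=96$, which agrees with the low-energy washout of Ref.~\cite{HRS}. For $r=0.85$ and $z=11$ we have $F\simeq1.0$. This suppression is what allows a large $t$.

Next we bound $\delta$ from below. Equation~\eqref{BE1} preserves $\delta\ge0$. Define $p_\pm=kz+(a_\pm/h)K_1$ and $\delta_-=0.99/p_+$. At $\delta=\delta_-$, the right side of Eq.~\eqref{BE1} is at least $0.01+\delta_-/2$. Since $K_2/K_1\le1+2/z$ and $-K_1'/K_1\le1+1/z$, the left side is at most $3\delta_-$ for $z\ge2$. Thus $\delta_-$ is a subsolution wherever $p_+\ge250$. For the parameters \eqref{points} this holds at all $z\ge2$. Any deficit at $z=2$ has been damped by more than $e^{-1000}$ at $z=9$.

The source in Eq.~\eqref{BE3} is nonnegative, so we may keep only $9\le z\le16$:
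\begin{equation}
P\ge0.99\,t\int_9^{16}I\,dz,\qquad I=\nu fe^{-W},\qquad f=\frac{kz}{p_+},\qquad W(z)=\int_z^\infty\frac{\gamma/4+\Lambda}{\hat\chi}\,dz .
\label{P}
\end{equation}
Both models have $hk=3.37\times10^{-9}$, and hence the same $f$. To bound $W$ we use
\begin{equation}
\begin{aligned}
\int_z^\infty x^3K_1\,dx&\le z^3K_2+z^2K_3,\\
\int_w^\infty\frac{F}{x^2}\,dx&\le J(w)\equiv\Big(\frac{w^3}4+6w+48\Big)K_2(w)+\frac{w^2}4K_3(w).
\end{aligned}
\end{equation}
These follow from $(x^mK_m)'=-x^mK_{m-1}$, $xK_3=xK_1+4K_2$ and $-K_2'\ge K_2$. Taking the larger of the two models' coefficients in each term,
\begin{equation}
W\le30.5\,\big[z^3K_2(z)+z^2K_3(z)\big]+46.8\,J(0.85z).
\end{equation}

\begin{table}[htbp]
\caption{Factors in Eq.~\eqref{P}, from the standard values of $K_m$. $W$ is rounded up and the other entries are rounded down.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
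$z$&9&10&11&12&13&14&15&16\\\hline
$10^6\nu$&1320&566&239&100&41.4&17.0&6.93&2.80\\
$f$&0.135&0.334&0.612&0.830&0.937&0.978&0.992&0.997\\
$W$&4.47&2.14&1.02&0.49&0.23&0.11&0.06&0.03\\
$10^6I$&2.0&22.2&52.7&50.8&30.8&14.8&6.4&2.7
\end{tabular}
\end{ruledtabular}
\end{table}

The integrand $I$ is log-concave on this interval, because each of its three factors is:
\begin{itemize}
\item $(\ln\nu)'=1/z-K_0/K_1$ decreases;
\item $1/f=1+\text{const}\cdot K_1/z$ is log-convex;
\item $W$ is convex, since $\gamma$ and $\Lambda$ decrease.
\end{itemize}
The integral over each unit interval therefore exceeds the geometric mean of the endpoint values. Table~\ref{tab} gives $\int I\,dz\ge1.67\times10^{-4}$, and so
\begin{equation}
|Y_B|=\frac{28}{79}\,\frac{2P}{\hat s}\ge1.0\times10^{-10}
\label{success}
\end{equation}
for both models. The observed sign and value are obtained by adjusting the phase. The small channels dropped in Model I change this by a few per cent.

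The same construction gives the scaling law as $h\to0$. Define $z_f\simeq\frac12\ln(1/h)$ by $(a_+/h)\nu K_1=1$, and assume $z_s\ge z_f+1$. Then $\nu_f\equiv\nu(z_f)\asymp z_f\sqrt h$, where $\asymp$ means equality up to bounded positive factors. Choose
\begin{equation}
r=1-1/z_f,\qquad\gamma(z_f)=1,\qquad\Lambda(z_f)=1 .
\end{equation}
For $z\ge z_f$ we then have $f\ge1/2$ and $W=O(1)$. Since $F(rz_f)\asymp z_f^3\nu_f$, Eq.~\eqref{Lambda} gives $t\asymp\sqrt{h/\nu_f}/z_f$, which is small. Integrating the source from $z_f$ to $z_f+1$ gives $P\ge\text{const}\cdot t\nu_f$, that is,
\begin{equation}
|Y_B|\ge\text{const}\cdot h^{3/4}\,[\ln(1/h)]^{-1/2}.
\label{lower}
\end{equation}

\subsection{Scenario with any number of doublets}\label{any}
Now let the channels, the widths $\Gamma_A$ and the amplitudes $t_{AB}$ be arbitrary. We make three assumptions.
\begin{enumerate}
\item[(a)] \emph{No resonance.} $|t_{AB}(E)|\ge|t_{AB}|$ for thermally relevant energies $E>M$. The isospin-one $s$-wave alone has the reaction density
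\[
3\int\frac{dE}{2\pi}\,4|t_{AB}(E)|^2\,\frac{E^2TK_1(E/T)}{2\pi^2}.
\]
Keeping only $E\ge M$ and adding the $CP$ conjugate gives the inequality that we use,
\begin{equation}
\Lambda_{AB}\ge g\,|t_{AB}|^2,\qquad g=\frac{2n}{\pi h}.
\label{nonres}
\end{equation}
Interference with the narrow triplet pole is of relative order $\sqrt{\Gamma/T}$ in $C_{AB}$ and is neglected.
\item[(b)] \emph{Heavier states have decoupled.} $C_{AB}'\ge-\kappa C_{AB}$, with $\kappa=2+4/z$. A reaction at energy $E$ contributes in proportion to $z^3K_1(Ez/M)$, whose logarithmic derivative is at least $2/z-E/M$. So (b) holds for the decays, and for every scattering with mean energy below $2M+6T$.
\item[(c)] $k\ge1$ and $h\le2\times10^{-10}$. We remove the first condition in Sec.~\ref{slow}.
\end{enumerate}
The models of Sec.~\ref{two} satisfy all three.

\emph{Departure from equilibrium.} Put $\delta_+=1.1/p_-$. At $\delta=\delta_+$, the right side of Eq.~\eqref{BE1} is at most $\delta_+-0.1$. Since $p_-'\le p_-/z$, the left side is at least $-(1/z+2/z^2)\delta_+$. Thus $\delta_+$ is a supersolution wherever
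\begin{equation}
p_-\ge11\,(1+1/z+2/z^2).
\label{cond}
\end{equation}
By (c), the term $kz$ ensures this for $z\ge12.1$, and the term $(a_-/h)K_1$ ensures it for $10^{-2}\le z\le12.1$. Hence $\delta\le\delta_+$. Using $p_-\ge kz$ and $p_-^2\ge4kz\,(a_-/h)K_1$, we find
\begin{equation}
\gamma\delta\le1.1\,\nu,\qquad b^2\equiv\frac{\gamma\delta^2}{g}\le\frac{1.21\pi h^2}{8a_-K_2}\le\frac{238\,h^2}{K_2(z)} .
\label{delta}
\end{equation}

\emph{Each source is limited by its own washout.} Equation~\eqref{nonres} gives $C_{AB}\ge2|t_{AB}|\sqrt{g\gamma_A\gamma_B/\gamma}$. It also gives $C_{AB}\ge g|t_{AB}|^2$, while $\sum_{A<B}\gamma_A\gamma_B\le\gamma^2/2$. Therefore
\begin{equation}
|S_{AB}|\le b\,C_{AB},\qquad\sum_{A<B}\frac{S_{AB}^2}{C_{AB}}\le\frac{2(\gamma\delta)^2}{g}\le1.21\,\pi h\,\nu .
\label{bias}
\end{equation}
The amplitudes $t_{AB}$ have dropped out of both bounds.

\emph{Flavour cannot amplify the source by much.} We claim that at each $z$ there is a vector $\mu_*$ with
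\begin{equation}
L\mu_*=S,\qquad|\mu_*|\le5.6\,b ,
\label{static}
\end{equation}
where $|\cdot|$ is the Euclidean norm. The equation $L\mu_*=S$ is the normal equation for a least-squares fit of $q_{AB}\cdot\mu_*$ to $S_{AB}/C_{AB}$, with weights $C_{AB}$. By Cramer's rule and the Cauchy--Binet formula, the solution of a full-rank fit is a convex combination of the exact solutions of its independent triples of equations \cite{BT}. If the rank is deficient, we add reactions with vectors $2e_\alpha$, zero source and weight $\epsilon$, and take a limit point as $\epsilon\to0$. It therefore suffices to bound a vector $\mu$ that satisfies $|q_i\cdot\mu|\le b$ for three independent reaction vectors. For such a vector,
\begin{equation}
|\mu|\le b\,\frac{|q_1\times q_2|+|q_2\times q_3|+|q_3\times q_1|}{|\det(q_1,q_2,q_3)|}.
\end{equation}
We may replace $2(e_\alpha-e_\beta)$ by its half. Up to sign, the vectors are then $e_\alpha\pm e_\beta$, $2e_\alpha$ and $2e_\alpha-e_\beta-e_\gamma$, of lengths $\sqrt2$, $2$ and $\sqrt6$. All have an even coordinate sum, so $|\det|\ge2$. There are three cases.
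\begin{itemize}
\item Two vectors have length $\sqrt6$. Then $|\det|=6$, and the ratio is at most $(3\sqrt3+4\sqrt6)/6<2.5$.
\item At least two have length $2$. Then $|\det|\ge4$, and the ratio is at most $(4+4\sqrt6)/4<3.5$.
\item Otherwise the lengths are at most $\sqrt6$, $2$ and $\sqrt2$. The ratio is at most $(2\sqrt6+\sqrt{12}+2\sqrt2)/2<5.6$.
\end{itemize}
This proves Eq.~\eqref{static}.

\emph{Survival of the asymmetry.} Let $\phi$ solve $\chi\phi'=L\phi$ backwards from $\phi(z_s)=u$. Then $(\phi\cdot\mathcal N)'=\phi\cdot S$, and
\begin{equation}
u\cdot\mathcal N(z_s)=\int_{z_0}^{z_s}\phi\cdot S\,dz .
\label{dual}
\end{equation}
Write $\|\phi\|^2=\phi\cdot\chi\phi$ and $D=\phi\cdot L\phi\ge0$. From $(\|\phi\|^2)'=2D$ we get
\begin{equation}
\|\phi\|^2\le\mathcal E,\qquad\int D\,dz\le\mathcal E/2 .
\label{en1}
\end{equation}
By (b), $D'=2\|\phi'\|^2+\phi\cdot L'\phi\ge2\|\phi'\|^2-\kappa D$. Multiply this by $\omega=(1-e^{-2(z_s-z)})/\kappa$ and integrate by parts. We have $\omega(z_s)=0$. We also have $\kappa\omega-\omega'\le1$, because $\kappa\ge2$ and $\kappa'\le0$. Hence
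\begin{equation}
\int\omega\,\|\phi'\|^2dz\le\frac12\int(\kappa\omega-\omega')D\,dz\le\frac{\mathcal E}4 .
\label{en2}
\end{equation}
Neither Eq.~\eqref{en1} nor Eq.~\eqref{en2} depends on the size of the rates.

\emph{The bound.} Split the integral \eqref{dual} at any $z_1$ with $9\le z_1\le z_s-3$. Let $\chi_m$ be the largest eigenvalue of $\chi$.

For $z\le z_1$ we use $\phi\cdot S=\phi\cdot L\mu_*=\phi'\cdot\chi\mu_*$. The Cauchy--Schwarz inequality with Eqs.~\eqref{delta}, \eqref{static} and \eqref{en2} gives
\begin{equation}
\Big|\int_{z_0}^{z_1}\phi\cdot S\,dz\Big|\le\frac{\sqrt{\mathcal E}}2\cdot5.6\sqrt{\chi_m}\,\Big[238h^2\int_{z_0}^{z_1}\frac{dz}{\omega K_2}\Big]^{1/2}.
\end{equation}
Here $1/\omega\le1.003\,\kappa$. Since $\sqrt z\,e^zK_2(z)$ decreases, the last integral is at most
\begin{equation}
\frac{1.003}{K_2(z_1)}\int_0^{z_1}\Big(2+\frac4z\Big)\sqrt{\frac z{z_1}}\,e^{z-z_1}dz\le\frac{2.4}{K_2(z_1)} .
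\end{equation}
The integral in this line decreases with $z_1$ for $z_1\ge9$ and equals $2.36$ at $z_1=9$.

For $z\ge z_1$ we use $|\phi\cdot S|^2\le D\sum S_{AB}^2/C_{AB}$. Equations~\eqref{bias} and \eqref{en1} bound this part of the integral by $[\frac12\mathcal E\cdot1.21\pi h\,n(z_1)]^{1/2}$. Adding the two parts,
\begin{equation}
|u\cdot\mathcal N(z_s)|\le\sqrt{\mathcal E}\,\Big[\frac{67\sqrt{\chi_m}\,h}{\sqrt{K_2(z_1)}}+0.77\,z_1\sqrt{hK_2(z_1)}\Big].
\label{twoterm}
\end{equation}
The first term says that at early times the triplets are too close to equilibrium. The second says that at late times too few are left. The terms are equal when $z_1K_2(z_1)=87\sqrt{\chi_mh}$. If this $z_1$ lies in the allowed range,
\begin{equation}
|Y_B|\le\frac{28}{79}\,\frac{14.4}{\hat s}\,\mathcal E^{1/2}\chi_m^{1/4}\sqrt{z_1}\;h^{3/4}.
\label{upper}
\end{equation}

It remains to vary the number of light doublets. We may use Eq.~\eqref{E} for $\mathcal E$, together with $\chi_m=\max(1/2,\mathcal E/3)$ and $g_*\ge102.75+4n_d$. They enter Eq.~\eqref{upper} through the combination $\mathcal E^{1/2}\chi_m^{1/4}(106.75/g_*)^{5/8}$. This is $0.920$ for $n_d=1$, peaks at $0.933$ for $n_d=3$ and $4$, and then falls. The value of $z_1$ is largest for $n_d=1$. This proves Eq.~\eqref{main}.

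At $M=10^5$~GeV we have $z_1=12.3$ and $|Y_B|\le8.3\times10^{-11}$. The bound decreases with $M$ and applies down to $2.5$~TeV. Between $1.6$ and $2.5$~TeV, Eq.~\eqref{twoterm} with $z_1=9$ gives $|Y_B|<3\times10^{-11}$. Still lighter triplets are covered by Ref.~\cite{Strumia}. We conclude that
\begin{equation}
M>10^5\ \text{GeV}.
\end{equation}
Equations~\eqref{lower} and \eqref{upper} differ by a single power of $\ln(1/h)$, so the exponent $3/4$ is exact.

\subsection{Slow decays and light doublets}\label{slow}
For $k<1$, condition \eqref{cond} still holds up to the point $z_2$ defined by $(a_-/h)K_1(z_2)=13$. The estimates above are therefore valid for $z\le z_2$. The number of later decays cannot exceed the number of triplets present at $z_2$:
\begin{equation}
\int_{z_2}^\infty\gamma\delta\,dz\le1.09\,n(z_2)\le2.44\times10^3\,z_2^2h .
\end{equation}
Let $\|t\|$ be the operator norm of the matrix $t_{AB}$. The form of $S_{AB}$ gives
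\begin{equation}
|\phi\cdot S|\le\gamma\delta\,\|t\|\max_{A,B}|q_{AB}\cdot\phi| .
\end{equation}
Keeping only the lepton doublets and one Higgs doublet in Eq.~\eqref{chi} shows that $\chi^{-1}\le3\cdot\bm1+\frac32uu^{\mathsf T}$. With Eq.~\eqref{en1}, the maximum is then at most $\sqrt{24\mathcal E}$. Slow decays thus add at most
\begin{equation}
1.2\times10^4\sqrt{\mathcal E}\,\|t\|\,z_2^2\,h
\end{equation}
to Eq.~\eqref{twoterm}. This is $O(h\ln^2h)$, so the exponent $3/4$ holds for every width. Numerically, $\|t\|\le10^{-2}$ gives $M>5\times10^4$~GeV. For larger $\|t\|$ our limit on slow decays is weaker.

Finally, suppose that $k\ge1$, that all doublets are light, and that the washout is that of the dimension-five operators. Equation~\eqref{Lambda} with $r=0$ then replaces $g$ by $192/(\pi^3hz^2)$. The two terms of Eq.~\eqref{twoterm} become $O(hz_1^{5/2})$ and $O(\sqrt h\,z_1^{5/2}e^{-z_1})$. Choosing $z_1=\frac12\ln(1/h)$ gives
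\begin{equation}
|Y_B|=O\big(h\,[\ln(1/h)]^{5/2}\big).
\end{equation}
Light doublets, as used in Ref.~\cite{DRS}, therefore cannot reach the three-quarter power law. The mass of the second doublet is essential.

\section{Conclusion and future issues}\label{concl}
Reference~\cite{W} suggested the 2HDM+$\Delta$ as the setting for triplet leptogenesis, at $M\gtrsim10^{10}$~GeV. We have shown that this theory works at $M=(2\text{--}3)\times10^7$~GeV without a resonance, and that it can be embedded in an LR model with normally ordered neutrinos. We have also shown that further doublets cannot improve the scaling. The largest possible asymmetry behaves as $(M/M_\text{P})^{3/4}$ up to logarithms, and promptly decaying triplets below $10^5$~GeV cannot produce the observed value.

Several points remain open. The exponent is exact but the constant is not, and we have not located the true minimum between $10^5$ and $2\times10^7$~GeV. Thermal corrections may shift our numbers by tens of per cent, since the light Higgs in $\Delta\to HH'$ has an energy close to $T$. The upper bound does not cover resonant $CP$ violation, $CP$ violation induced by the plasma, asymmetries produced by the decays of other particles, or doublets with separately conserved numbers. Lastly, the textures \eqref{texture} and the scalar masses were chosen by hand, and we have not checked whether they are compatible with $SO(10)$ unification.

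\end{document}
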